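\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}

\title{An Elementary Approach to Left Rees Categories\\ and HNN-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wallis proved that the left Rees categories, which encode self-similar groupoid
actions, are exactly the category HNN-extensions of groupoids. The one-object case
identifies left Rees monoids with monoid HNN-extensions of groups. We give a short
proof of the full theorem from the definitions. In one direction, the defining
relations of an HNN-extension amount to an action of a direct product of groups on
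words, and each orbit contains one normal word. In the other, the normal word of an
arrow is read off from the chain of principal right ideals containing it.
\end{abstract}

\section{Introduction}

\subsection{Overview}

A left cancellative monoid is a \emph{left Rees monoid} if the principal right ideals
containing any given element form a finite chain. The subject starts with Rees
\cite{Rees}. Building on work of Perrot, Lawson \cite{Lawson} showed that these
monoids are the Zappa-Sz\'ep products of free monoids by groups, so that they
correspond to self-similar group actions \cite{Nek}. Prompted by Cohn's treatment of
rigid monoids \cite{Cohn}, Wallis found their presentations. One adjoins letters $t_i$
to a group, subject to the HNN relations $ht_i=t_i\alpha_i(h)$. The letters are not
inverted, and the homomorphisms $\alpha_i$ may have kernels. This is
\cite[Theorem 2.3.1]{Wallis}. It is proved there in its general form, for categories
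and groupoids, as \cite[Theorem 3.3.1]{Wallis}, and that general form is the subject of
this paper.

Wallis passes from a presentation to a left Rees category by building a model. He
defines a self-similar action by rewriting, verifies its axioms, and forms the
Zappa-Sz\'ep product, which has separately been shown to be associative and left Rees.
He then proves that the model is isomorphic to the presented category. His converse
starts from the Zappa-Sz\'ep decomposition and uses a second normal form. Lawson and
Wallis \cite{LW1,LW2} take another route to the structure of these categories. They
construct a length functor, use equidivisibility to compare factorisations into atoms,
and identify the category with the tensor category of its bimodule of atoms. The
bimodule is then described by group data.

We will compare the presentation with the category directly, with no model in between.
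There are two observations. First, since no letter $t_i^{-1}$ occurs, the relations
never change the sequence of stable letters in a word, and applications of them at
different places commute. The classes of equal words are therefore the orbits of a
direct product of groups. This gives existence and uniqueness of normal forms together
(Section 2.3). Secondly, a normal word for an arrow $m$ of a left Rees category records
a step-by-step descent through the principal right ideals containing $m$. As these form
a finite chain, there is just one such descent (Section 2.4).

Both observations have antecedents. Our formula for the action is a form of the
criterion for equality of tensors in \cite{LW1,LW2}, which are the closest earlier work
after the thesis. It also occurs in Bass-Serre theory \cite{Serre,Bass}, as a
consequence of the reduced word theorem. Here it simply restates the relations. The
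tree of principal right ideals is studied in \cite{Rees,Lawson}, and the way we extract
$\alpha_i$ from a stabiliser is that of \cite{Nek,Wallis}. The normal form is Wallis's.
For related normal forms see the Otto-Pride extensions of Gray and Steinberg \cite{GS}
and the word categories of Wu \cite{Wu}. Our contribution is the shorter deduction,
which uses no result from these sources.

\subsection{Categories and groupoids}

Categories are small and are identified with their sets of arrows. An arrow $a$ has a
domain $\dom(a)$ and a range $\ran(a)$, both identities, and $ab$ exists when
$\dom(a)=\ran(b)$. Whenever we write a product we assume that it exists. The invertible
arrows of $M$ form a groupoid $G(M)$. A subgroupoid of $M$ is \emph{wide} if it
contains every identity. For a directed graph $X$ we write $X^{\ast}$ for the free
category of directed paths, which includes an empty path at each vertex. A path $p$ is
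a \emph{prefix} of each path $pq$.

The \emph{principal right ideal} generated by $a$ is $aM=\{am:\ran(m)=\dom(a)\}$. A
\emph{left Rees category} is a left cancellative category in which two principal right
ideals that meet are comparable, and each principal right ideal lies in only finitely
many others. Since $m\in aM$ exactly when $mM\subseteq aM$, the last two conditions
together say:
\begin{description}
\item[{\rm (FC)}] For each $m\in M$, the principal right ideals containing $m$ form a
finite chain.
\end{description}
This chain has top $\ran(m)M$ and bottom $mM$. A \emph{Rees category} is a left Rees
category whose opposite is also left Rees.

\section{Left Rees Categories}

\subsection{Outline of section}

The proof is a cycle of three implications. A category with a basis is left Rees
(Section 2.2), an HNN-extension has a basis (Section 2.3), and a left Rees category is
an HNN-extension (Section 2.4). In Section 2.5 we specialise to monoids.

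\subsection{Bases and self-similar groupoid actions}

Let $G$ be a wide subgroupoid of a category $M$. We call $X\subseteq M$ a \emph{basis
of $M$ over $G$} if every arrow has exactly one expression
$$x_1\cdots x_n\,g\qquad(n\geq 0,\ x_k\in X,\ g\in G).$$
View $X$ as a graph whose vertices are the identities. Different paths then have
different products, so $X^{\ast}$ is a subcategory of $M$ and every arrow is uniquely
$pg$ with $p\in X^{\ast}$ and $g\in G$. We call $p$ the \emph{path} of this arrow.

\begin{proposition}\label{basis}
If $M$ has a basis over $G$, then $M$ is a left Rees category and $G(M)=G$.
\end{proposition}

\begin{proof}
For $p,q\in X^{\ast}$ and $h\in G$ we have $p(qh)=(pq)h$. So left multiplication by $p$
is injective, and $pM$ is the set of arrows whose path has $p$ as a prefix. Elements of
$G$ can also be cancelled, so $M$ is left cancellative. Since $pgM=pM$ for $g\in G$,
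the principal right ideals containing $qh$ are the $pM$ with $p$ a prefix of $q$. This
gives (FC). If $pg$ is invertible then $pM$ contains an identity, so $p$ is empty and
$pg\in G$.
\end{proof}

Having a basis is the same as being a Zappa-Sz\'ep product of a free category by $G$.
This translation is standard \cite[Proposition 4.4]{LV} and plays no part in the three
implications. We include it so as to recover the wording of Wallis's theorem.

A \emph{self-similar action} of $G$ on $X^{\ast}$ assigns to each pair $(g,p)$ with
$\dom(g)=\ran(p)$ a path $g\cdot p$ and an element $g|_p\in G$. These must satisfy
$\ran(g\cdot p)=\ran(g)$, $\dom(g\cdot p)=\ran(g|_p)$, $\dom(g|_p)=\dom(p)$ and
\begin{align*}
\ran(p)\cdot p&=p, & \ran(p)|_p&=\dom(p),\\
g\cdot\dom(g)&=\ran(g), & g|_{\dom(g)}&=g,\\
(gh)\cdot p&=g\cdot(h\cdot p), & (gh)|_p&=g|_{h\cdot p}\,h|_p,\\
g\cdot(pq)&=(g\cdot p)(g|_p\cdot q), & g|_{pq}&=(g|_p)|_q.
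\end{align*}
The \emph{Zappa-Sz\'ep product} $X^{\ast}\bowtie G$ consists of the pairs $(p,g)$ with
$\dom(p)=\ran(g)$, multiplied by $(p,g)(q,h)=(p(g\cdot q),\,g|_q\,h)$.

Given a basis, define $g\cdot p$ and $g|_p$ by the factorisation $gp=(g\cdot p)\,g|_p$.
The domains and ranges are then correct, and the four rows come from factorising both
sides of
$$\ran(p)p=p\,\dom(p),\qquad g\,\dom(g)=\ran(g)g,\qquad (gh)p=g(hp),\qquad g(pq)=(gp)q.$$
As $(pg)(qh)=p(g\cdot q)\,g|_q\,h$, the bijection $pg\mapsto(p,g)$ is an isomorphism
$M\cong X^{\ast}\bowtie G$. Conversely, in a Zappa-Sz\'ep product the first two rows
give $(p,\dom(p))(q,h)=(pq,h)$ and $(\ran(g),g)(\ran(h),h)=(\ran(g),gh)$. So if we
identify $g$ with $(\ran(g),g)$, the pairs $(x,\dom(x))$ with $x\in X$ form a basis
over $G$.

\subsection{Category HNN-extensions}

Let $G$ be a groupoid and $I$ any set. For each $i\in I$ take identities $e_i,f_i$ of
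$G$, a subgroup $H_i$ of $e_iGe_i$, and a homomorphism $\alpha_i:H_i\to f_iGf_i$. The
associated \emph{category HNN-extension} of $G$ is
\begin{equation}\label{pres}
\Gamma=\langle\, G,\ t_i\ (i\in I)\mid ht_i=t_i\alpha_i(h)\quad(i\in I,\ h\in H_i)\,\rangle .
\end{equation}
This is a category presentation in which the relations of $G$ are retained, and the
\emph{stable letter} $t_i$ has range $e_i$ and domain $f_i$. We make no finiteness or
injectivity assumptions.

A \emph{word of type} $(i_1,\dots,i_n)$, where $n\geq 0$, is a composable sequence
$$w=g_0\,t_{i_1}\,g_1\cdots t_{i_n}\,g_n\qquad(g_k\in G),$$
in which the $g_k$ may be identities. Words form a category: we concatenate them and
multiply the two elements of $G$ that meet. This is $G$ with the $t_i$ freely adjoined,
since a functor on $G$ extends uniquely to words once images of the $t_i$ are chosen.
Write the relations in (\ref{pres}) as $t_i=h\,t_i\,\alpha_i(h)^{-1}$. Then, by the
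definition of a presentation, two words represent the same arrow of $\Gamma$ exactly
when they are joined by a sequence of \emph{moves}
$$\cdots g_{k-1}\,t_{i_k}\,g_k\cdots\ \longmapsto\
\cdots(g_{k-1}h)\,t_{i_k}\,(\alpha_{i_k}(h)^{-1}g_k)\cdots\qquad(h\in H_{i_k}).$$

Choose a set $T_i$ of representatives for the cosets $gH_i$ with $\dom(g)=e_i$. For
each such $g$ there is exactly one $h\in H_i$ with $gh\in T_i$. We call $w$
\emph{normal} if $g_{k-1}\in T_{i_k}$ for $1\leq k\leq n$.

\begin{proposition}\label{normal}
Every arrow of $\Gamma$ is represented by exactly one normal word. Hence $G$ is a wide
subgroupoid of $\Gamma$, and $X=\{ct_i: i\in I,\ c\in T_i\}$ is a basis of $\Gamma$
over $G$.
\end{proposition}

\begin{proof}
Moves preserve type. Because the $\alpha_i$ are homomorphisms, the group
$H_{i_1}\times\dots\times H_{i_n}$ acts on the right on the words of type
$(i_1,\dots,i_n)$ by
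$$w^{(h_1,\dots,h_n)}=(g_0h_1)\,t_{i_1}\,(\alpha_{i_1}(h_1)^{-1}g_1h_2)\,t_{i_2}
\cdots t_{i_n}\,(\alpha_{i_n}(h_n)^{-1}g_n).$$
The moves are the actions of elements of the individual factors, and these generate the
product. So the arrows of $\Gamma$ are the orbits. The displayed word is normal exactly
when
$$g_0h_1\in T_{i_1}\qquad\text{and}\qquad
\alpha_{i_k}(h_k)^{-1}g_k\,h_{k+1}\in T_{i_{k+1}}\quad(1\leq k<n).$$
The first condition holds for exactly one $h_1$, the next then holds for exactly one
$h_2$, and so on. Thus each orbit contains exactly one normal word.

The cases $n=0$ and $n=1$ show that $G$ embeds in $\Gamma$ and that the arrows $ct_i$
are distinct. The normal words are the expressions $x_1\cdots x_ng$ with $x_k\in X$ and
$g\in G$, so $X$ is a basis.
\end{proof}

\subsection{The correspondence}

In this section \emph{ideal} means principal right ideal. An ideal $Q$ \emph{covers} an
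ideal $P$, written $Q\succ P$, if $Q\supsetneq P$ and no ideal lies strictly between
them. We call $P$ \emph{submaximal} if $eM\succ P$ for an identity $e$, which is then
the range of every element of $P$. We need two familiar consequences of left
cancellation (compare \cite[Section 2]{LW2}).

\begin{lemma}\label{cancel}
Let $M$ be a left cancellative category and let $a,b\in M$.
\begin{description}
\item[{\rm (i)}] $aM=bM$ if and only if $a=bg$ for some $g\in G(M)$, and this $g$ is
unique.
\item[{\rm (ii)}] The map $P\mapsto aP$ is a bijection from the ideals covered by
$\dom(a)M$ to the ideals covered by $aM$.
\end{description}
\end{lemma}

\begin{proof}
(i) If $a=bg$ and $b=ag'$, then $a=ag'g$ and $b=bgg'$. Cancellation shows that $g$ is
invertible and that it is unique. The converse is clear.

(ii) Left multiplication by $a$ is a bijection $\dom(a)M\to aM$ which takes $uM$ to
$auM$. It therefore induces an order isomorphism from the ideals inside $\dom(a)M$ to
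those inside $aM$.
\end{proof}

\begin{proposition}\label{converse}
A left Rees category $M$ is a category HNN-extension of $G=G(M)$.
\end{proposition}

\begin{proof}
For $g\in G$ we have $gM=\ran(g)M$. So by Lemma \ref{cancel}(ii) the groupoid $G$ acts
on the submaximal ideals by left multiplication. Choose representatives $t_iM$
$(i\in I)$ of the orbits, put $e_i=\ran(t_i)$ and $f_i=\dom(t_i)$, and let
$H_i\leq e_iGe_i$ be the stabiliser of $t_iM$. For $h\in H_i$, Lemma \ref{cancel}(i)
gives a unique $\alpha_i(h)\in f_iGf_i$ with
$$ht_i=t_i\alpha_i(h).$$
Since $hh't_i=t_i\alpha_i(h)\alpha_i(h')$, each $\alpha_i$ is a homomorphism. Let
$\Gamma$ be the HNN-extension with these data, and choose the sets $T_i$ as before.
Evaluating words in $M$ gives a functor $\Gamma\to M$ which fixes $G$. By Proposition
\ref{normal}, it is an isomorphism provided that each $m\in M$ is the value of exactly
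one normal word.

We have $gt_iM=g't_iM$ exactly when $gH_i=g'H_i$. So each submaximal ideal is $ct_iM$
for exactly one $i\in I$ and $c\in T_i$. Let $X\subseteq M$ be the set of these arrows
$ct_i$. By Lemma \ref{cancel}(ii), the ideals covered by any $aM$ are, without
repetition, the $axM$ with $x\in X$ and $\ran(x)=\dom(a)$. Put $e=\ran(m)$. It follows
that the paths $x_1\cdots x_n$ in $X$ with range $e$ correspond bijectively to the
finite sequences of coverings which start at $eM$, namely
$$eM\succ x_1M\succ x_1x_2M\succ\dots\succ x_1\cdots x_nM.$$
Such a sequence ends at $mM$ exactly when it lists the whole chain of ideals containing
$m$, which is finite by (FC). Hence exactly one path satisfies $x_1\cdots x_nM=mM$. By
Lemma \ref{cancel}(i), $m$ has exactly one expression $x_1\cdots x_ng$ with $g\in G$,
as required.
\end{proof}

The three propositions together give Wallis's theorem.

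\begin{theorem}[{\cite[Theorem 3.3.1]{Wallis}}]\label{main}
Up to isomorphism, the category HNN-extensions of groupoids are exactly the left Rees
categories. More precisely, for a category $M$ with a wide subgroupoid $G$ the
following are equivalent, where all isomorphisms fix $G$.
\begin{description}
\item[{\rm (i)}] $M$ is isomorphic to a category HNN-extension of $G$.
\item[{\rm (ii)}] $M$ has a basis over $G$; that is, $M\cong X^{\ast}\bowtie G$ for a
graph $X$ and a self-similar action of $G$ on $X^{\ast}$.
\item[{\rm (iii)}] $M$ is a left Rees category and $G(M)=G$.
\end{description}
\end{theorem}

\begin{proof}
Propositions \ref{normal}, \ref{basis} and \ref{converse} give (i)$\Rightarrow$(ii),
(ii)$\Rightarrow$(iii) and (iii)$\Rightarrow$(i) respectively. The first assertion
follows because, by Proposition \ref{normal}, a groupoid is a wide subgroupoid of each
of its HNN-extensions.
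\end{proof}

The accompanying criterion for cancellativity follows by symmetry.

\begin{corollary}\label{rees}
The category $\Gamma$ in {\rm(\ref{pres})} is right cancellative if and only if every
$\alpha_i$ is injective. In that case it is a Rees category.
\end{corollary}

\begin{proof}
If $\alpha_i(h)=f_i$ then $ht_i=e_it_i$, and right cancellation gives $h=e_i$. If every
$\alpha_i$ is injective, the relations can be written $t_ik=\alpha_i^{-1}(k)t_i$ with
$k\in\alpha_i(H_i)$. Then $\Gamma^{\mathrm{op}}$ is an HNN-extension of
$G^{\mathrm{op}}$, and Theorem \ref{main} applies to it.
\end{proof}

\subsection{Monoid HNN-extensions}

When $G$ is a group, (\ref{pres}) is a monoid presentation and defines a \emph{monoid
HNN-extension} of $G$.

\begin{corollary}[{\cite[Section 2.3]{Wallis}}]
Up to isomorphism, the left Rees monoids are exactly the monoid HNN-extensions of
groups. Every group HNN-extension of a group $G$ is the universal group of the Rees
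monoid $X^{\ast}\bowtie G$ of a self-similar action of $G$.
\end{corollary}

\begin{proof}
The first statement is the one-object case of Theorem \ref{main}. A group HNN-extension
is given by (\ref{pres}), with the $\alpha_i$ injective, read as a group presentation.
It is therefore the universal group of the monoid with that presentation, to which
Theorem \ref{main} and Corollary \ref{rees} apply.
\end{proof}

If groups are not counted as left Rees monoids, as in \cite[Chapter 2]{Wallis}, one
adds the condition $I\neq\emptyset$, since no stable letter is invertible.

For a standard example, let $G=\langle a\rangle$ be infinite cyclic, with one stable
letter $t$, subgroup $H=\langle a^2\rangle$ and $\alpha(a^2)=a$. The transversal
$\{1,a\}$ gives the basis $x=t$, $y=at$. Then $ax=y$ and $ay=a^2t=xa$, so the
self-similar action is the binary adding machine.

\section{Discussion}

The earlier proofs construct an intermediate category, a Zappa-Sz\'ep product in
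\cite{Wallis} and a tensor category in \cite{LW1,LW2}, establish its properties, and
transfer them along an isomorphism. Proposition \ref{normal} proves uniqueness inside
the presented category, where associativity is given. The self-similarity axioms thus
become consequences, and the associativity of the Zappa-Sz\'ep product never has to be
checked. In the converse, (FC) supplies existence and uniqueness at once. No length
functor, theory of atoms or prior decomposition theorem is needed, and one normal form
serves for both directions.

The orbit argument depends on the absence of inverse letters. In a group or groupoid
HNN-extension, cancelling $t_it_i^{-1}$ changes the type of a word. Our argument
therefore does not replace Britton's lemma in the separate result
\cite{Wallis,LW2} that a Rees category embeds in its groupoid of fractions.

\end{document}
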